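\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{summary}{Summary}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Banach Spaces Are Universal for Encoding Metric Structures}
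\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We encode every metric structure in a countable signature as a pure real Banach space. The space interprets the structure, has the same isomorphisms up to sign, and has presentations in the same Turing degrees. The encoding cannot be a first-order bi-interpretation in general, but we obtain one, after naming a vector, for a large class of expansions of Banach spaces that includes all Banach lattices and $C^*$-algebras. We deduce that the linear isometry groups of nonzero separable real Banach spaces are exactly the Polish groups with a central involution. We also prove an analog of Mekler's theorem: every complete countable theory is interpreted in a renormed Hilbert space with the same stability, simplicity, NIP, NTP$_2$, and NSOP$_1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Informally, a class of structures is universal if any structure can be exchanged for one of its members without losing information. For metric structures in the sense of \cite{BBHU}, Hanson showed that pure metric spaces form such a class.

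\begin{fact}[{\cite[Theorem 6.1]{Han}}]\label{fact:hanson}
Let $\Lc$ be a countable metric signature and let $0<r\le1$. The $\Lc$-structures whose home sort has diameter at least $r$ are uniformly bi-interpretable with the members of an elementary class of bounded metric spaces. Embeddings are preserved. If $\Lc$ is computable, presentations on each side compute presentations on the other.
\end{fact}

The discrete counterpart is the universality of graphs. That result is the starting point for encodings into classes with algebraic constraints, such as nilpotent groups \cite{Mek,HKSS} and fields \cite{MPSS}. In continuous logic the first such class to consider is that of Banach spaces, and it is the subject of this paper. All Banach spaces below are real and nonzero.

There are three obstacles. A norm is convex, while the data to be encoded need not be. Every Banach space has the automorphism $-\id$. Finally, an infinite pure set is not bi-interpretable with any Banach space (Proposition~\ref{prop:nogo}), so the literal analog of Fact~\ref{fact:hanson} is false. Our first result says that Banach spaces are universal once we allow a sign and let one direction of the interpretation be a direct limit.

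\begin{summary}[Summary of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}]
For each countable signature $\Lc$ there is a functor $\mathfrak A\mapsto\B(\mathfrak A)$ from $\Lc$-structures and embeddings to Banach spaces and linear isometric embeddings. The structure $\mathfrak A$ is uniformly interpretable in $\B(\mathfrak A)$ without parameters. The surjective linear isometries $\B(\mathfrak A)\to\B(\mathfrak A')$ are exactly the maps $\pm\B(f)$ with $f$ an isomorphism. If $\Lc$ is computable and $\mathfrak A$ is separable, then $\mathfrak A$ and $\B(\mathfrak A)$ have presentations in the same Turing degrees.
\end{summary}

If the structure already has a linear part, we can often do better.

\begin{summary}[Summary of Theorem~\ref{thm:biint}]
Let $X$ be a Banach space expanded by countably many predicates of bounded arity. Suppose that the predicates are convex or that the norm is uniformly convex. Then $X$ is first-order bi-interpretable with a pure Banach space with one named vector. If $-\id$ is an automorphism of $X$, no vector needs to be named.
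\end{summary}

This has the following two applications.

\begin{summary}[Summary of Theorem~\ref{thm:groups}]
A topological group is isomorphic to the linear isometry group of a separable Banach space if and only if it is Polish and has a central element of order $2$.
\end{summary}

\begin{summary}[Summary of Theorem~\ref{thm:mekler}]
Every complete countable theory $T$, discrete or continuous, is interpreted in the theory $T^\B$ of a renorming of $\ell_2$. Each of stability, simplicity, NIP, NTP$_2$, NSOP$_1$, and NSOP$_n$ for $n\geq3$ holds for $T^\B$ if and only if it holds for $T$.
\end{summary}

The closest earlier work on isometry groups is that of Ferenczi and Rosendal \cite{FR}, which builds on the renormings of Bellenot \cite{Bel} and Jarosz \cite{Jar}. They realized the closed subgroups of $S_\infty$ that have a central involution, and the groups $\{\pm1\}\times G$ with $G$ Polish. Niemiec \cite{Nie} realized every Polish group as the stabilizer of a vector. Theorem~\ref{thm:groups} includes the remaining case, in which the involution does not split off and the group need not embed in $S_\infty$.

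In computable structure theory, Franklin and McNicholl \cite[Section 5]{FM} pointed out that no effective encoding of graphs into Banach spaces was known to them. Theorem~\ref{thm:main} supplies one. Among its consequences are the converse that they left open and the existence of Banach spaces of every finite computable dimension (Corollary~\ref{cor:comp}).

Regarding dividing lines, Lupini \cite{Lup} and Khanaki and Poitevin \cite{KP} recently proved that certain renormings of $\ell_2$, built from $(\mathbb Q,<)$ and $(\mathbb N,<)$ respectively, have unstable NIP theories. (We rely on the account of \cite{Lup} in \cite{KP}.) Khanaki and Poitevin also recover the order from their norm and classify the separable models. We use the same auxiliary object as these authors, a Hilbert space with an indexed orthonormal family. Theorem~\ref{thm:mekler} treats all countable theories at once.

\section{Preliminaries}

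\noindent We follow \cite{BBHU} for continuous logic and \cite{Han} for imaginaries and uniform bi-interpretations. Thus imaginary sorts are built from countable products, definable sets, and completed quotients by definable pseudo-metrics. \emph{Definable} means definable without parameters. Classes of structures are closed under isomorphism.

A Banach space is regarded as a metric structure through its unit ball. The other balls are imaginary sorts by scaling, and we use them without comment. An \emph{isometry} of Banach spaces is always linear and surjective.

\begin{defn}
A \emph{Banach structure} is a Banach space together with countably many bounded, uniformly continuous predicates on finite powers of its unit ball. It is \emph{symmetric} if $-\id$ is an automorphism, that is, if the predicates are even. It has \emph{convex predicates} if each predicate is a convex function.
\end{defn}

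A function symbol $f$ can be replaced by the predicate $\|f(\bar x)-y\|$. We use two standard tests for definability. First, suppose that a definable predicate $\varphi$ vanishes on a nonempty closed set $E$ and that $\dist(x,E)\le C\varphi(x)$. Then $E$ is definable, since
\[
\dist(x,E)=\inf_y\big(d(x,y)+C\varphi(y)\big).
\]
The second test is Beth's theorem (compare \cite[Section 4.2]{Far}).

\begin{fact}\label{fact:beth}
Let $\Lc_0\subseteq\Lc$ have the same sorts and metrics, and let $\Cc$ be a class of $\Lc$-structures closed under ultraproducts. If every $\Lc_0$-isomorphism between members of $\Cc$ is an $\Lc$-isomorphism, then every predicate of $\Lc$ is uniformly $\Lc_0$-definable in $\Cc$.
\end{fact}

\begin{proof}
The $\Lc$-types realized in $\Cc$ form a compact space. Two tuples with the same $\Lc_0$-type are matched by an $\Lc_0$-isomorphism of ultrapowers, by the Keisler--Shelah theorem, so they have the same $\Lc$-type. Restriction to $\Lc_0$ is therefore a homeomorphism onto its image. Now apply the Stone--Weierstrass theorem.
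\end{proof}

Recall also that a class closed under ultraproducts and elementary substructures is elementary.

A \emph{presentation} of a separable metric space is a dense sequence, and a presentation of a separable Banach space is a sequence with dense span. In the second case, rational linear combinations of the terms are called \emph{rational points}. For a Turing degree $\dd$, a presentation is \emph{$\dd$-computable} if the distances between its terms, respectively the norms of its rational points, are uniformly $\dd$-computable reals. The \emph{degree spectrum} is the set of degrees that compute a presentation. The \emph{computable dimension} is the number of computable presentations up to computable isomorphism.

\section{Making Predicates Convex}

\noindent In this section we reduce the predicates of a Banach structure to a single seminorm. The first step is related to the approximation of Lipschitz functions by differences of convex functions in \cite{Cep}.

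\begin{lem}\label{lem:convexify}
Let $D$ be a nonempty subset of the unit sphere of $X$. Suppose that for each $\eta>0$ there is a $\gamma>0$ such that $\|a+b\|\le2-\gamma$ whenever $a,b\in D$ and $\|a-b\|\ge\eta$. For a bounded continuous $P:D^k\to\R$, put
\[
P^{[n]}(\bar x)=\sup_{\bar a\in D^k}\Big(P(\bar a)+n\sum_{i=1}^k\big(\|x_i+a_i\|-2\big)\Big).
\]
Then each $P^{[n]}$ is convex and Lipschitz, and $P^{[n]}\to P$ pointwise on $D^k$. If $D=-D$ and $P$ is even, then $P^{[n]}$ is even.
\end{lem}

\begin{proof}
Only the convergence needs an argument. Let $\bar x\in D^k$. Taking $\bar a=\bar x$ gives $P^{[n]}(\bar x)\ge P(\bar x)$. A tuple $\bar a$ with $\max_i\|x_i-a_i\|\geq\eta$ contributes at most $\sup P-n\gamma$. Any other tuple contributes at most $P(\bar a)$, which is close to $P(\bar x)$ when $\eta$ is small.
\end{proof}

\begin{prop}\label{prop:uc}
An elementary class of Banach structures whose norms have a common modulus of uniform convexity is uniformly interdefinable with an elementary class that has convex predicates. Symmetry and bounds on the arity are preserved.
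\end{prop}

\begin{proof}
For each predicate $P$ and all rationals $r_1,\dots,r_k\in[0,1]$, apply Lemma~\ref{lem:convexify} to the function $P(r_1a_1,\dots,r_ka_k)$, with $D$ the whole unit sphere. The resulting convex predicates are uniformly definable. By the lemma and continuity, an isometry that preserves them preserves $P$. Apply Fact~\ref{fact:beth}.
\end{proof}

\begin{lem}\label{lem:sym}
Let $\Cc$ be an elementary class of Banach structures with convex predicates of bounded arity. There is an elementary class $\Cc^\pm$ of symmetric structures of the same kind, with a uniformly definable pair $\{e,-e\}$, which is uniformly bi-interpretable with $\Cc$ once $e$ is named.
\end{lem}

\begin{proof}
Normalize the predicates to take values in $[0,1]$. Let $X^\pm=\R\oplus_\infty X$, with elements written $(s,x)$. Give it the predicates $|s|$, $\|x\|$, and, for each predicate $f$ of $X$,
\[
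f^\pm\big((s_1,x_1),\dots,(s_k,x_k)\big)=\max\{f(\bar x)+s_1,\ f(-\bar x)-s_1\}.
\]
These are convex and even. With $e=(1,0)$, the predicate $1-|s|+\|x\|$ shows that $\{e,-e\}$ is definable. From $e$ we can define the coordinate $s$, the projection onto $X$, and $f(\bar x)=f^\pm(e+x_1,\dots,e+x_k)-1$. This gives the bi-interpretation.

The construction commutes with ultraproducts. An elementary substructure of $X^\pm$ contains $e$, and so it is $X_0^\pm$ for some $X_0\preceq X$. Hence $\Cc^\pm$ is elementary.
\end{proof}

We write $\ell_2^m(X)$ for $X^m$ with the norm $(\sum_j\|y(j)\|^2)^{1/2}$, and $W^{\oplus m}$ for the diagonal action of a map $W$.

\begin{lem}\label{lem:seminorm}
Let $\Cc$ be an elementary class of symmetric Banach structures with convex predicates of arity at most $k$, and let $m\ge2k+2$. There is a uniformly definable seminorm $q\le2\|\cdot\|$ on $\ell_2^m(X)$, for $X\in\Cc$, such that an isometry $W:X\to X'$ is an isomorphism if and only if $W^{\oplus m}$ preserves $q$.
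\end{lem}

\begin{proof}
We may assume that each predicate $f$ is $k$-ary and $[0,1]$-valued. Let $B$ be the unit ball of $X^k$ in the maximum norm. For $n\geq1$, $x\in X^k$, and $s\ge0$, put
\[
G_{f,n}(x,s)=\inf_{u\in B}\big(s(f(u)+n)+n\|x-su\|\big).
\]
This function is positively homogeneous, and it is even in $x$. It is non-decreasing in $s$, because each term of the infimum is. It is subadditive: given $u$ and $u'$ for $(x,s)$ and $(x',s')$ with $s+s'>0$, use $(su+s'u')/(s+s')$ and the convexity of $f$. Therefore $(x,y)\mapsto G_{f,n}(x,\|y\|)$ is a uniformly definable seminorm on $V=\ell_2^{k+1}(X)$. These seminorms determine $f$, since for $x\in B$,
\[
G_{f,n}(x,1)-n=\inf_{u\in B}\big(f(u)+n\|x-u\|\big)\longrightarrow f(x).
\]

Rescale all these seminorms by positive constants independent of $X$, and list them as $p_0,p_1,\dots$ with $p_n\le\|\cdot\|$. (If there are no predicates, take $p_n=0$.) Put $c_n=1-\cos2^{-n-1}$, and for $u,v\in V$ let
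\[
q(u,v)=\sup_{n<\omega}\,\big(\|\cdot\|+c_np_n\big)\big(u\cos2^{-n}+v\sin2^{-n}\big).
\]
This is a seminorm bounded by $2(\|u\|^2+\|v\|^2)^{1/2}$. It is uniformly definable, because the terms of the supremum converge uniformly on bounded sets.

If $n\ne j$, then $2^{-n-1}\le|2^{-n}-2^{-j}|\le1$, so $(1+c_n)\cos(2^{-n}-2^{-j})\le1-c_n^2$. It follows that
\[
q(u\cos2^{-j},u\sin2^{-j})=\|u\|+c_jp_j(u).
\]
Thus $q$ and the norm determine every $p_j$. Finally, regard $q$ as a function of the first $2k+2$ coordinates of $\ell_2^m(X)$.
\end{proof}

\section{Absorbing Predicates into the Norm}

\noindent We now need a norm on a power of $X$ from which the coordinates can be recovered, whatever the geometry of $X$ may be. We use an $\ell_1$-sum of long $\ell_2$-sums. The $\ell_2$-sums provide directions in which the norm is almost smooth, so corners that come from $X$ cannot be confused with those that come from the $\ell_1$-sum.

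Fix $m\ge100$. Let $Y=\ell_2^m(X)$, and let $q\le2\|\cdot\|$ be a seminorm on $Y$. Let $S:Y\to Y$ permute the coordinates cyclically, and let $R:Y\to Y$ negate the first coordinate. For $z=(y_1,\dots,y_6)\in Y^6$ put
\begin{align*}
p(z)&=\sum_{i=1}^5\|y_i-y_{i+1}\|+\|y_2-Sy_4\|+\|y_2-Ry_5\|+q(y_1),\\
N(z)&=\sum_{i=1}^6\|y_i\|+\frac{p(z)}{40}.
\end{align*}
Note that $p(z)\le4\sum_i\|y_i\|$. Write $Z(X,q)$ for the Banach space $(Y^6,N)$.

\begin{prop}\label{prop:rigid}
The isometries $Z(X,q)\to Z(X',q')$ are exactly the maps $W^{\oplus6m}$, where $W:X\to X'$ is an isometry and $q'\circ W^{\oplus m}=q$.
\end{prop}

\begin{proof}
Such maps are clearly isometries. Let $U$ be an arbitrary isometry.

\emph{Step 1: $U$ permutes the six summands.} For a seminorm $F$ put
\[
\sigma_F(z;w)=\lim_{t\downarrow0}\frac{F(z+tw)+F(z-tw)-2F(z)}{2t}.
\]
The limit exists by convexity and is additive in $F$. Moreover $0\le\sigma_F(z;w)\le F(w)$ and $\sigma_F(0;w)=F(w)$. The \emph{support} of $z$ is $\{i:y_i\neq0\}$. We claim that $z$ and $z'$ have disjoint supports if and only if
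\begin{equation}\label{eq:disjoint}
\sigma_N(z;w)+\sigma_N(z';w)\ge\tfrac12N(w)\quad\text{for all }w.
\end{equation}

If the supports are disjoint, then for each $i$ one of $y_i,y_i'$ is zero. The left side is then at least $\sum_i\|w_i\|\ge\frac{10}{11}N(w)$.

Suppose instead that $y=y_i$ and $y'=y_i'$ are both nonzero. By averaging, there is a $j\le m$ with
\[
\frac{\|y(j)\|^2}{\|y\|^2}+\frac{\|y'(j)\|^2}{\|y'\|^2}\le\frac2m.
\]
Let $v\in Y$ be a unit vector whose only nonzero coordinate is the $j$th. For $t>0$ we have $\|y\pm tv\|^2\le\|y\|^2+2t\|y(j)\|+t^2$. Hence $\sigma_{\|\cdot\|}(y;v)\le\|y(j)\|/\|y\|$, and likewise for $y'$. Let $w$ be $v$ placed in the $i$th summand. The left side of \eqref{eq:disjoint} is at most $2/\sqrt m+2p(w)/40\le2/5$, while $N(w)\ge1$. This proves the claim.

Thus $U$ and $U^{-1}$ preserve the relation $\perp$ of having disjoint supports. The summands are the minimal nonzero sets of the form $\{z\}^{\perp\perp}$, so $U$ permutes them.

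\emph{Step 2: the permutation is trivial.} Write $y^{(i)}$ for $y$ placed in the $i$th summand. For $i\neq j$ let
\[
\Delta_{ij}(y,y')=40\big(N(y^{(i)}-y'^{(j)})-N(y^{(i)}+y'^{(j)})\big).
\]
If $p$ has a term $\|y_i-Ay_j\|$, with $A\in\{\id,S,R\}$, then
\[
\Delta_{ij}(y,y')=\|y+Ay'\|-\|y-Ay'\|.
\]
If no term involves both $i$ and $j$, then $\Delta_{ij}=0$. So the permutation is an automorphism of the graph with edges $12,23,34,45,56,24,25$. The vertices $2$ and $3$ are the only ones of degrees $4$ and $2$. Fixing them forces $4$, then $5$, and then $1$ and $6$ to be fixed. Hence $U=U_1\oplus\dots\oplus U_6$.

\emph{Step 3: $U$ is diagonal.} Consider a term $\|y_i-Ay_j\|$. As $A$ is an isometry, the triangle inequality gives
\[
\sup_{y'}\Delta_{ij}(y,y')=2\|y\|,\qquad\sup_y\Delta_{ij}(y,y')=2\|y'\|,
\]
with both suprema attained when $y=Ay'$. So each $U_i$ preserves $\|\cdot\|$.

Furthermore, $y=Ay'$ if and only if $\|y\|=\|y'\|$ and $\Delta_{ij}(y,y')=2\|y\|$. Indeed, these conditions give $\|y-Ay'\|=\|y+Ay'\|-2\|y\|\le0$. Therefore $U_iA=AU_j$. The terms with $A=\id$ show that all the $U_i$ are equal. The other two show that $U_1$ commutes with $S$ and $R$.

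Since $(\id-R)/2$ is the first coordinate projection, $S$ and $R$ generate the algebra of all $m\times m$ matrices. Thus $U_1=W^{\oplus m}$ for an isometry $W$. Finally $q(y)=40N(y^{(1)})-41\|y\|$, so $U_1$ preserves $q$.
\end{proof}

\begin{thm}\label{thm:biint}
Let $\Cc$ be an elementary class of Banach structures of bounded arity. Suppose that its members have convex predicates, or that their norms have a common modulus of uniform convexity.
\begin{enumerate}
\item If the members of $\Cc$ are symmetric, then $\Cc$ is uniformly bi-interpretable with an elementary class of pure Banach spaces. The space assigned to $X$ is a renorming of a finite power of $X$. The isometries between these spaces are the isomorphisms of the original structures, acting diagonally.
\item In general, there is an elementary class of pure Banach spaces with a uniformly definable pair $\{e,-e\}$ which is uniformly bi-interpretable with $\Cc$ once $e$ is named. The space assigned to $X$ is a renorming of a finite power of $\R\oplus X$.
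\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:uc} we may assume that the predicates are convex. Lemma~\ref{lem:sym} then reduces (ii) to (i).

For (i), take $q$ from Lemma~\ref{lem:seminorm} with $m\ge100$, and assign to $X$ the space $Z=Z(X,q)$. Proposition~\ref{prop:rigid} gives the statement about isometries. The norm $N$ is uniformly definable on $X^{6m}$, and it is equivalent to the maximum norm with constants independent of $X$. Radial projection shows that its unit ball is a uniformly definable set. So $Z$ is a uniformly definable imaginary of $X$, and the construction commutes with ultraproducts.

Expand $Z$ by the operators given by the $6m\times6m$ matrix units, and by the norm and predicates of $X$ on the first coordinate. Every isometry preserves this expansion. By Fact~\ref{fact:beth}, the expansion is uniformly definable in the pure space $Z$. Thus $Z$ defines a copy of the structure $X$, as the range of a definable projection, and it defines the identification of itself with the $6m$th power of that copy. This is the required bi-interpretation.

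An elementary substructure of $Z$ is also elementary in the expansion. It is therefore $X_0^{6m}$ for some $X_0\preceq X$. As $q$ is definable, it is the space assigned to $X_0$. So the class of assigned spaces is elementary.
\end{proof}

\begin{cor}
The class of nonzero Banach lattices and the class of nonzero $C^*$-algebras are each uniformly bi-interpretable with an elementary class of Banach spaces with one named vector.
\end{cor}

\begin{proof}
By Fact~\ref{fact:beth} and Theorem~\ref{thm:biint}, it is enough to find finitely many definable convex predicates such that every isometry preserving them is an isomorphism. For Banach lattices, take the distance to the positive cone.

For a $C^*$-algebra $A$, take $\|ix-y\|$, $\|x^*-y\|$, and the distance from a matrix $(x_{jk})$ to the positive cone of $M_2(A)$. If an isometry $W$ preserves these, then $W$ and $W^{-1}$ are complex linear $2$-positive contractions. Such maps satisfy the Schwarz inequality $W(a)^*W(a)\le W(a^*a)$ \cite{Choi}. Applying it to both maps gives equality, and polarization shows that $W$ is multiplicative.
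\end{proof}

\section{Linearizing Metric Spaces}

\noindent Next we place a metric space inside a Banach space so that it can be defined from convex data. We use a variant of the Arens--Eells space \cite{AE} with two equivalent norms, chosen so that the metric space is the intersection of the two unit spheres. The second inequality below is modeled on the one that defines Kat\v etov functions.

\begin{defn}
A \emph{signed space} is a nonempty complete metric space $D$ with an isometric involution $a\mapsto-a$ such that $\max\{d(a,b),d(a,-b)\}=1$ for all $a,b$. Let $\Gc(D)$ be the set of odd functions $g:D\to\R$ such that
\[
g(a)-g(b)\le2d(a,b)\quad\text{and}\quad g(a)+g(b)\le2-d(a,b)\qquad(a,b\in D).
\]
On finite formal sums $x=\sum\lambda_i\delta_{a_i}$, subject to $\delta_{-a}=-\delta_a$, put $\langle g,x\rangle=\sum\lambda_ig(a_i)$ and
\[
\|x\|=\sup\{\langle g,x\rangle:g\in\Gc(D)\},\qquad
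\tn x=\sup\{\langle g,x\rangle:g\in2\Gc(D),\ g\le1\}.
\]
Let $F(D)$ be the separated completion with respect to $\|\cdot\|$.
\end{defn}

The set $\Gc(D)$ is convex and symmetric, and its members are bounded by $1$. Hence $\|x\|\le\tn x\le2\|x\|$.

\begin{lem}\label{lem:free}
Let $D$ be a signed space.
\begin{enumerate}
\item For $a,b\in D$ we have $\|\delta_a\|=\tn{\delta_a}=1$ and
\[
d(a,b)\le\|\delta_a-\delta_b\|\le2d(a,b),\qquad d(a,b)=\min\{1,\,2-\|\delta_a+\delta_b\|\}.
\]
\item If $A\subseteq D$ is a signed subspace, then $F(A)\to F(D)$ preserves both norms.
\item Let $\theta(x)=10\big(\big|1-\|x\|\big|+\big|1-\tn x\big|\big)$. Then $\theta$ vanishes on $\delta(D)$, and $\dist(x,\delta(D))\le\theta(x)$ for all $x\in F(D)$.
\item The linear bijections $F(D)\to F(D')$ that preserve both norms are exactly those induced by isomorphisms of signed spaces.
\end{enumerate}
\end{lem}

\begin{proof}
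(i) The definitions give $\tn{\delta_a}\le1$, $\|\delta_a-\delta_b\|\le2d(a,b)$, and $\|\delta_a+\delta_b\|\le2-d(a,b)$. For the lower bounds use $g_a(b)=d(b,-a)-d(b,a)$. This function is odd and $2$-Lipschitz. It satisfies $g_a(b)\le1-d(a,b)$, so it lies in $\Gc(D)$. Moreover $g_a(b)=1-d(a,b)$ whenever $d(a,b)<1$, and in particular $g_a(a)=1$. All the assertions follow.

(ii) It suffices to extend each $g\in\Gc(A)$ to a member of $\Gc(D)$ with the same supremum. Take the McShane extension $h(b)=\sup_{a\in A}(g(a)-2d(a,b))$. It is $2$-Lipschitz, and the two inequalities for $g$ give
\[
h(b)\le-h(-b),\qquad h(b)+h(c)\le2-d(b,c).
\]
Let $\tilde g(b)$ be the median of $h(b)$, $0$, and $-h(-b)$. Then $\tilde g$ is an odd $2$-Lipschitz extension of $g$, and it equals $h$ wherever it is positive. So $\sup\tilde g=\sup g\le1$. If $\tilde g(b)$ and $\tilde g(c)$ are both positive, their sum is at most $2-d(b,c)$ by the inequality for $h$. Otherwise their sum is at most $1\le2-d(b,c)$.

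(iii) Let $K$ be the convex hull of $\delta(D)$, and let $y=\sum\lambda_i\delta_{a_i}$ be a convex combination. For $g\in\Gc(D)$,
\[
2\langle g,y\rangle=\sum_{i,j}\lambda_i\lambda_j\big(g(a_i)+g(a_j)\big)\le2-\sum_{i,j}\lambda_i\lambda_jd(a_i,a_j).
\]
Hence $\sum_i\lambda_id(a_i,a_j)\le2(1-\|y\|)$ for some $j$. By (i),
\begin{equation}\label{eq:K}
\dist(y,\delta(D))\le4(1-\|y\|)\qquad(y\in K).
\end{equation}

Let $B$ be the unit ball of $\|\cdot\|$. By (i), the dual unit ball is exactly $\Gc(D)$. So the bipolar theorem shows that the unit ball of $\tn\cdot$ is the closed convex hull of $K\cup\frac12B$. Consider $x=(1-t)y+tu/2$, with $y\in K$, $u\in B$, and $t\in[0,1]$. Then $\|x\|\le1-t/2$. Thus $x$ is within $1-\|x\|$ of $(1-t)y$, which lies in $K$ because $0\in K$. By \eqref{eq:K} and continuity,
\[
\dist(x,\delta(D))\le9(1-\|x\|)\quad\text{whenever }\tn x\le1.
\]
For general $x$, apply this to $x/\max\{1,\tn x\}$, whose distance from $x$ is at most $\big|1-\tn x\big|$.

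(iv) By (i), $\delta(D)$ is closed, so by (iii) it is the zero set of $\theta$. A linear bijection that preserves both norms therefore maps $\delta(D)$ onto $\delta(D')$. It preserves $d$ by (i). The converse is clear.
\end{proof}

We can already characterize the isometry groups. They carry the strong operator topology.

\begin{thm}\label{thm:groups}
Let $G$ be a Polish group and let $\zeta\in G$ be central of order $2$. There are a separable Banach space $Z$ and a topological isomorphism of $G$ onto the isometry group of $Z$ that sends $\zeta$ to $-\id$. Conversely, the isometry group of a separable Banach space is Polish and has a central element of order $2$.
\end{thm}

\begin{proof}
The converse is well known. For the first statement we begin, as in \cite{Mel}, with the left completion of $G$.

Choose a compatible left-invariant metric $\rho$ on $G$, scaled so that $\rho(1,\zeta)\ge2$. Let $D$ be the completion of $G$ in $d=\min\{\rho,1\}$, and put $-a=\zeta a$. Since $\zeta$ is central, $\rho(b,\zeta b)\ge2$ for all $b\in G$. So $D$ is a signed space. Left translation embeds $G$ topologically in the isometry group of $D$, and the image is closed because $G$ is Polish.

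For $h\in G$, the map $a\mapsto ah$ is uniformly continuous, as $d(ah,bh)=d(1,h^{-1}a^{-1}bh)$. It therefore extends to $D$. Fix a countable dense set $Q\subseteq G$, and put $P_h(a,b)=d(ah,b)$ for $h\in Q$. These functions are invariant under left translations, and in particular they are even.

Suppose that an automorphism $f$ of $D$ preserves every $P_h$. Then $f(ah)=f(a)h$ for $h\in Q$. Choose $g_n\in G$ converging to $f(1)$. Then $g_nh\to f(h)$ for all $h\in Q$, so the left translations by $g_n$ converge pointwise to $f$. Hence $f\in G$.

Identify $D$ with $\delta(D)\subseteq F(D)$. By Lemma~\ref{lem:free}(i), $\|\delta_a+\delta_b\|\le2-\frac12\|\delta_a-\delta_b\|$, so Lemma~\ref{lem:convexify} applies. Let $X$ be $F(D)$ expanded by $\tn\cdot$ and by all the $P_h^{[n]}$. It is a separable symmetric Banach structure with convex predicates of arity at most $2$. By Lemmas~\ref{lem:free}(iv) and~\ref{lem:convexify}, its automorphism group is $G$, and $\zeta$ acts as $-\id$. The topologies agree because $\delta$ is a homeomorphism onto a set with dense span. Now apply Theorem~\ref{thm:biint}(i) to the models of the theory of $X$.
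\end{proof}

\section{Encoding in Banach Spaces}

\noindent To obtain a computable decoding, we use a second way of combining norms. It records them near two distinguished vectors.

Suppose that $X$ is a Banach space with a second norm and a linear functional $\tau$ such that $\|x\|\le\tn x\le2\|x\|$ and $|\tau(x)|\le\tn x$. Let
\[
\alpha(s,t)=\sqrt{9s^2+(s+t)^2},\qquad\beta(s,t)=\sqrt{s^2+9t^2}.
\]
Let $E(X)$ be $\R^2\oplus X$ with the norm
\[
N(s,t,x)=\max\big\{2|s|+2|t|,\ \ \alpha(s,t)+\|x\|,\ \ \beta(s,t+\tau(x)/6)+\tn x\big\}.
\]
Put $e_1=(1,0,0)$ and $e_2=(0,1,0)$. Comparing the three terms gives
\begin{gather}
N(s,t,x)=2s\pm2t\quad\text{near }(1,\pm1,0),\label{eq:facet}\\
N(s,t,x)\ge\alpha(s,t)+\|x\|,\qquad N(s,t,x)\ge\beta(s,t)+\tfrac12\tn x,\label{eq:lower}
\end{gather}
and, for $\tn x\le1$,
\begin{equation}\label{eq:read}
N(e_1+x)=\sqrt{10}+\|x\|,\qquad N(e_2+x)=3+\tfrac12\tau(x)+\tn x.
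\end{equation}

\begin{lem}\label{lem:plane}
The isometries $E(X)\to E(X')$ are exactly the maps $\pm(\id\oplus W)$, where $W$ is a linear bijection that preserves $\|\cdot\|$, $\tn\cdot$, and $\tau$.
\end{lem}

\begin{proof}
Suppose that $N$ agrees with a linear functional on a nonempty open set. On some smaller open set, $N$ agrees with one of its three terms. For fixed $x$, neither the second nor the third term is affine on any open set of pairs $(s,t)$. So the functional is one of $\pm2s\pm2t$, and all four occur by \eqref{eq:facet}.

An isometry $U$ therefore permutes these four functionals. It maps their common kernel $X$ onto $X'$, and it induces a signed permutation of the coordinates on the quotient $\R^2$. By \eqref{eq:lower}, the quotient norm equals $\alpha$ near $(1,0)$ and equals $3$ at $(0,1)$. Since $\alpha(1,0)\neq3$, and $\alpha(1,t)\ne\alpha(1,-t)$ for $t\ne0$, the induced map is $\pm\id$. Replacing $U$ by $-U$ if necessary, assume that it is $\id$.

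By \eqref{eq:lower}, $e_i$ is the unique vector of least norm in $e_i+X$. So $U$ fixes $e_1$ and $e_2$. Now \eqref{eq:read}, applied to $x$ and $-x$, shows that $U$ preserves both norms and $\tau$ on $X$. The converse is clear.
\end{proof}

Let $M$ be a nonempty complete metric space of diameter at most $\frac12$. Form the signed space $D=M\sqcup-M$, in which points of different copies are at distance $1$. The function equal to $1$ on $M$ and $-1$ on $-M$ lies in $2\Gc(D)$. It therefore defines a functional $\tau$ on $F(D)$ with $|\tau(x)|\le\tn x$. We set
\[
\B(M)=E(F(D)).
\]
For a presentation $\mathfrak p=(a_n)$ of $M$, let $\B(\mathfrak p)$ be the presentation $(e_1,e_2,\delta_{a_0},\delta_{a_1},\dots)$.

\begin{thm}\label{thm:main}
For nonempty complete metric spaces of diameter at most $\frac12$, the following hold.
\begin{enumerate}
\item Each isometric embedding $f:M\to M'$ functorially induces a linear isometric embedding $\B(f)$. The isometries $\B(M)\to\B(M')$ are exactly the maps $\pm\B(f)$ with $f$ surjective.
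\item The sets $\{\pm e_1\}$, $\{\pm e_2\}$, and $\{\pm\delta_a:a\in M\}$ are uniformly definable in $\B(M)$ and span a dense subspace. The space $M$ is the quotient of the last set by a uniformly definable pseudo-metric.
\item The norm of $se_1+te_2+\sum_{i<n}\lambda_i\delta_{a_i}$, for $a_i\in M$, is a computable function of the coefficients and the distances $d(a_i,a_j)$. This function does not depend on $M$.
\item Let $\dd$ be a Turing degree. If $\mathfrak p$ is a $\dd$-computable presentation of $M$, then $\B(\mathfrak p)$ is $\dd$-computable. Every $\dd$-computable presentation of $\B(M)$ is $\dd$-computably isometric to one of this form. A surjective isometry $f$ between $\dd$-computable presentations is $\dd$-computable if and only if $\B(f)$ is.
\end{enumerate}
\end{thm}

Part (iii) exhibits $\B(M)$ as the completion of a direct limit of imaginary sorts of $M$. This is the analog for Banach spaces of piecewise interpretability in the sense of \cite{CH}.

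\begin{proof}
(i) Let $\B(f)$ fix $e_1$ and $e_2$ and send $\delta_a$ to $\delta_{f(a)}$. It is isometric by Lemma~\ref{lem:free}(ii). By Lemmas~\ref{lem:plane} and~\ref{lem:free}(iv), any isometry is induced, up to sign, by an isomorphism $D\to D'$ that preserves $\tau$. Such an isomorphism maps $M$ onto $M'$.

(ii) The class of all spaces $E(X)$, for arbitrary $(X,\|\cdot\|,\tn\cdot,\tau)$ as above, is closed under ultraproducts. By Lemma~\ref{lem:plane} and Fact~\ref{fact:beth}, the functions $|s|$, $|t|$, $\|x\|$, and $\tn x$ are uniformly definable in it. This makes $\{\pm e_1\}$ and $\{\pm e_2\}$ definable.

By Lemma~\ref{lem:free}(iii), a fixed multiple of $|s|+|t|+\theta(x)$ bounds the distance to $\delta(D)$ in $\B(M)$. So $\delta(D)$ is uniformly definable. For $x=\pm\delta_a$ and $x'=\pm\delta_b$ with $a,b\in M$, Lemma~\ref{lem:free}(i) gives
\[
2-\max\{\|x+x'\|,\|x-x'\|\}=d(a,b).
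\]

(iii) By Lemma~\ref{lem:free}(ii), both norms of $\sum\lambda_i\delta_{a_i}$ can be computed in the finite signed space $\{\pm a_i\}$. There they are the values of linear programs in the variables $g(a_i)$, which can be solved exactly when the data are rational.

It remains to bound the dependence on the data. For the coefficients this is immediate. Suppose that two pseudo-metrics on $n$ points, both bounded by $\frac12$, differ by at most $\eta$. They can be realized in a single metric space of diameter at most $\frac12$, with corresponding points at distance at most $\eta$. By Lemma~\ref{lem:free}(i) and (ii), each of the two norms changes by at most $4\eta\sum|\lambda_i|$. So approximating by rational pseudo-metrics gives an algorithm.

(iv) The first assertion follows from (iii). The last holds because $a\mapsto\delta_a$ is computable and bi-Lipschitz, so that $f(a)$ and $\delta_{f(a)}$ can be computed from one another.

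For the middle assertion, fix a $\dd$-computable presentation of $\B(M)$ and work relative to $\dd$. By \eqref{eq:facet}, there are rational points $w_+,w_-$ and a rational $r>0$ such that $N=2s\pm2t$ on the ball of radius $r$ about $w_\pm$. We supply these finite data to the algorithm. For $z=(s,t,x)$ and rational $\eta>0$ with $\eta N(z)<r$,
\[
2s\pm2t=\big(N(w_\pm+\eta z)-N(w_\pm)\big)/\eta.
\]
So the functionals $s$ and $t$ are computable.

Search for rational points at which $(s,t)$ is close to $(1,0)$ and $N(z)-\alpha(s,t)$ is small. These exist by density. By \eqref{eq:lower} they approximate $e_1$ with a known error. So $e_1$ is computable. The same search with $(0,1)$ and $\beta$ computes $e_2$. Hence the projection $z\mapsto x$ is computable, and by \eqref{eq:read} so are $\|x\|$, $\tn x$, and $\tau(x)$.

The computable function $\theta_+(x)=3\theta(x)+|1-\tau(x)|$ on $F(D)$ vanishes on $\delta(M)$. It also bounds the distance to $\delta(M)$. This follows from Lemma~\ref{lem:free}(iii), because if $\|x-\delta_a\|=\eta$ with $a\in-M$, then $|1-\tau(x)|\ge2-2\eta$, and so
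\[
\|x-\delta_{-a}\|\le\eta+2\le3\eta+|1-\tau(x)|.
\]

Let the $x_j$ below range over projections of rational points. Enumerate the pairs $(x_0,n)$ with $\theta_+(x_0)<2^{-n}$. For each pair, search successively for $x_{j+1}$ with
\[
\|x_{j+1}-x_j\|<2^{-n-j},\qquad\theta_+(x_{j+1})<2^{-n-j-1}.
\]
Each search succeeds. The limits form a computable dense sequence $(\delta_{a_k})$ in $\delta(M)$. By Lemma~\ref{lem:free}(i), $\mathfrak p=(a_k)$ is a computable presentation of $M$. The identity map is a computable isometry from $\B(\mathfrak p)$ to the given presentation.
\end{proof}

\begin{cor}\label{cor:all}
For each countable metric signature $\Lc$ there is a functor $\B$ from $\Lc$-structures and embeddings to Banach spaces and linear isometric embeddings such that $\mathfrak A$ is uniformly interpretable in $\B(\mathfrak A)$. The isometries $\B(\mathfrak A)\to\B(\mathfrak A')$ are exactly the maps $\pm\B(f)$ for isomorphisms $f$. If $\Lc$ is computable and $\mathfrak A$ is separable, then $\mathfrak A$ and $\B(\mathfrak A)$ have the same degree spectrum.
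\end{cor}

\begin{proof}
As noted in \cite{Han}, the condition on diameters can be met by adding a home sort that consists of two named points. Apply Fact~\ref{fact:hanson}, rescale the metric, and apply Theorem~\ref{thm:main}.
\end{proof}

A computably presentable structure is \emph{$\dd$-categorical} if any two of its computable presentations are $\dd$-computably isomorphic. A degree $\dd$ is \emph{low for isomorphism} in a class if any two $\dd$-computably isomorphic computable presentations of a member are computably isomorphic.

\begin{cor}\label{cor:comp}
For every countably infinite graph there is a separable Banach space that has the same degree spectrum and computable dimension, and that is $\dd$-categorical for the same degrees $\dd$. Furthermore:
\begin{enumerate}
\item There are Banach spaces of every finite computable dimension.
\item There is a Banach space whose degree spectrum consists of the nonzero degrees.
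\item For each $n$ there is a Banach space that is $\mathbf0^{(n+1)}$-categorical but not $\mathbf0^{(n)}$-categorical.
\item A degree is low for isomorphism of Banach spaces if and only if it is low for isomorphism of countable structures.
\end{enumerate}
\end{cor}

\begin{proof}
Put adjacent vertices at distance $\frac14$ and other distinct vertices at distance $\frac12$, and use Theorem~\ref{thm:main}(i) and (iv). Countable structures with the properties in (i), (ii), and (iii) were constructed in \cite{Gon}, \cite{Sla,Weh}, and \cite{FKM}, respectively. They can be taken to be graphs by the encoding in \cite{HKSS}.

For (iv), lowness for countable structures implies lowness for Banach spaces by \cite[Theorem 5.1]{FM}. Conversely, lowness for Banach spaces implies lowness for graphs by Theorem~\ref{thm:main}, and this suffices by the same encoding.
\end{proof}

Part (iii) is Question 7.1 of \cite{BM}, and the new direction of (iv) is the converse sought in \cite[Section 5]{FM}.

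\section{Encoding Theories}

\noindent Theorem~\ref{thm:main} gives no upper bound on the complexity of the first-order theory of $\B(M)$. We now give an encoding that controls the theory. As with Mekler's groups, the price is that new automorphisms appear.

Let $T$ be a complete theory in a countable one-sorted signature, which we may take to be relational and $[0,1]$-valued. Let $T^\sharp$ be the theory of the structures $(M,I,H,\pi,\iota)$ in which
\begin{itemize}
\item $M\models T$, $I$ is a set with the discrete metric, and $H$ is a Hilbert space;
\item $\pi:I\to M$ is a map under which every nonempty open set has infinite preimage; and
\item $\iota:I\to H$ enumerates an orthonormal family.
\end{itemize}
These conditions are elementary. Put $K=\iota(I)^\perp$, so that $H=\ell_2(I)\oplus K$. The subspace $K$ is the zero set of $\sup_i|\langle x,\iota(i)\rangle|$.

In an $\aleph_1$-saturated model, every fiber of $\pi$ is uncountable. Also $K$ is non-separable. Indeed, for distinct $i_0,i_1,\dots$ the unit vectors $n^{-1/2}\sum_{k<n}\iota(i_k)$ tend weakly to $0$, and their coordinates tend uniformly to $0$. So saturation gives a unit vector in $K$ orthogonal to any given countable set.

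Call a countable tuple $b$ \emph{basic} if its entries lie in $I\cup K$. It has three \emph{components}. The component $b^0$ is the image under $\pi$ of its entries in $I$, regarded in a model of $T$. The component $b^1$ consists of those entries themselves, regarded in a pure set. The component $b^2$ consists of its entries in $K$, regarded in a pure infinite-dimensional Hilbert space. If $p=\tp(b)$, write $p^l$ for the type of $b^l$ in the corresponding theory.

\begin{lem}\label{lem:types}
\leavevmode
\begin{enumerate}
\item $T^\sharp$ is complete, and the type of a basic tuple is determined by the types of its components. The type of a tuple from $M$ is determined by its type in $T$.
\item Let $p_j(x_j)$, for $j<\omega$, be types of basic tuples, where the tuples of variables $x_j$ may overlap. If $\bigcup_jp_j^l$ is consistent for each $l\le2$, then $\bigcup_jp_j$ is consistent.
\item $T^\sharp$ is bi-interpretable with the theory of an expansion of $H$ by countably many unary predicates.
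\end{enumerate}
\end{lem}

\begin{proof}
(i) Take basic tuples in two $\aleph_1$-saturated models whose components have the same types. Matching them gives an isomorphism of the substructures that they generate. We show that these isomorphisms form a back-and-forth system.

To add a new $i\in I$, first match $\pi(i)$ using saturation, and then choose an unused point in the fiber. To add a vector of $K$, use the non-separability of $K$. Every element of $M$ or $H$ lies in the closed substructure generated by a basic tuple, so it can be added in countably many such steps. This proves the first two assertions. For the third, lift a tuple from $M$ to distinct points of $I$.

(ii) Let $\sim$ be the equivalence relation on the variables of sort $I$ generated by the equalities in the $p_j$. Since $\bigcup_jp_j^1$ is consistent, no $p_j$ asserts that two equivalent variables are distinct. A realization of $\bigcup_jp_j^0$ is constant on $\sim$-classes. Assign distinct points of $I$ to distinct classes, each in the fiber prescribed by this realization. Realize $\bigcup_jp_j^2$ in $K$. By (i), the result realizes every $p_j$.

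(iii) For $\bar\imath\in I^n$ let $v(\bar\imath)=\sum_{k=1}^n2^{-k}\iota(i_k)$. By uniqueness of finite binary expansions, distinct tuples give vectors at distance at least $2^{-n}$. Expand $H$ by $\dist(x,\iota(I))$ and, for each $n$-ary predicate $P$ of $T$, including the metric, by
\[
P^*(x)=\inf_{\bar\imath\in I^n}\big(P(\pi\bar\imath)+2^n\|x-v(\bar\imath)\|\big).
\]
Then $P^*(v(\bar\imath))=P(\pi\bar\imath)$. So the expansion recovers $I$ as a definable set. It recovers $M$, with its predicates, as the completed quotient of $I$ by $d(\pi i,\pi j)$.
\end{proof}

We use the standard descriptions of dividing lines by indiscernibles (see \cite{Che,CT,KR}), which read the same way in discrete and continuous logic. All tuples are countable and lie in a monster model. A complete countable theory is
\begin{itemize}
\item \emph{stable} if every indiscernible sequence is totally indiscernible;
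\item \emph{NIP} if $\tp(ab_i)$ converges for every $a$ and every indiscernible $(b_i)_{i<\omega}$;
\item \emph{NSOP$_n$}, for $n\geq3$, if $p(x_0,x_1)\cup p(x_1,x_2)\cup\dots\cup p(x_{n-1},x_0)$ is consistent whenever $p=\tp(b_0b_1)$ for an indiscernible $(b_i)_{i<\omega}$;
\item \emph{simple} (respectively \emph{NTP$_2$}) if there are no $a$ and rows $(b_{\xi,i})_{i<\omega}$, for $\xi<\omega_1$, each indiscernible over the earlier rows (respectively over all other rows), such that $\bigcup_ip_\xi(x,b_{\xi,i})$ is inconsistent for every $\xi$, where $p_\xi=\tp(ab_{\xi,0})$;
\item \emph{NSOP$_1$} if there are no $a$ and $a$-indiscernible $(b_ic_i)_{i<\omega}$ such that $b_i\equiv_{b_{<i}c_{<i}}c_i$ for all $i$ and $\bigcup_ip(x,c_i)$ is inconsistent, where $p=\tp(ab_0)$.
\end{itemize}
Stable theories have all of these properties. Each property is unaffected by bi-interpretation and by naming a constant.

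\begin{thm}\label{thm:mekler}
There is a complete theory $T^\B$ of pure Banach spaces, all linearly isomorphic to infinite-dimensional Hilbert spaces, with the following properties.
\begin{enumerate}
\item After naming one vector of a definable pair $\{e,-e\}$, the theory $T^\B$ is bi-interpretable with $T^\sharp$. In particular it then interprets $T$, with no additional induced structure.
\item Each property in the list above holds for $T^\B$ if and only if it holds for $T$.
\item If $T$ is discrete, then $T$ and $T^\B$ are $\kappa$-stable for the same infinite cardinals $\kappa$. The separable models of $T^\B$ are classified up to isometry by the isomorphism type of a countable model of $T$ and a cardinal at most $\aleph_0$, and every such pair occurs.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Hilbert spaces are uniformly convex. Apply Theorem~\ref{thm:biint}(ii) to the theory in Lemma~\ref{lem:types}(iii), and use Lemma~\ref{lem:types}(i).

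(ii) It suffices to compare $T$ with $T^\sharp$. By Lemma~\ref{lem:types}(i), a witness to the failure of a property in $T$ is also one in $T^\sharp$. Conversely, suppose that $T$ has the property. Then all three component theories have it, since pure sets and Hilbert spaces are stable. By Lemma~\ref{lem:types}(iii), we need only consider tuples from $H$.

A \emph{lift} of such a tuple $b$ is a basic tuple $\hat b$ that lists the supports in $I$ of its entries and their projections to $K$. Then $b\subseteq\dcl(\hat b)$. Also $\hat b\subseteq\acl(b)$, since a vector takes each nonzero coordinate value only finitely often.

Suppose that $(b_i)$ is indiscernible over $C$. Then it is indiscernible over $\acl(C)$. We can also make $(b_i\hat b_i)$ indiscernible over $C$: choose conjugate lifts, extract an indiscernible sequence, and move it back by an automorphism over $C$. The same linear expressions then recover each $b_i$ from $\hat b_i$. Consequently, any realization of a union of lifted types yields a realization of the union of the original types.

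\emph{Stability.} The components of a lifted indiscernible sequence are totally indiscernible. By Lemma~\ref{lem:types}(i) so is $(\hat b_i)$, and hence so is $(b_i)$.

\emph{NIP.} The types of the components of $\hat a\hat b_i$ converge. Any two limit points of $\tp(\hat a\hat b_i)$ are therefore types of basic tuples with the same components, so they are equal. Thus $\tp(\hat a\hat b_i)$ converges, and so does $\tp(ab_i)$.

\emph{NSOP$_n$.} Each component of $\tp(\hat b_0\hat b_1)$ has an $n$-cycle. Lemma~\ref{lem:types}(ii) gives an $n$-cycle for $\tp(\hat b_0\hat b_1)$, and hence one for $\tp(b_0b_1)$.

\emph{Simplicity and NTP$_2$.} Suppose that a forbidden array exists. Lift $a$. Lift each row so that it stays indiscernible over the earlier (respectively the other) original rows. It is then indiscernible over their algebraic closure, and so over their lifts. The lifted type is still inconsistent along each row.

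Apply Lemma~\ref{lem:types}(ii), including the type of the row itself among the $p_j$. For each $\xi$, some component of the lifted type is inconsistent along row $\xi$. One component works for $\aleph_1$ many $\xi$. This gives a forbidden array in a component theory, a contradiction.

\emph{NSOP$_1$.} Suppose that a forbidden sequence exists, and stretch it to be indexed by $\mathbb Q$. Put $C_j=\{b_k,c_k:k\le j\}$. For $j<i$, the sequence $(b_k)_{j<k<i}$ followed by either $b_i$ or $c_i$ is indiscernible over $C_j$. Hence $b_i\equiv_{\acl(C_j)}c_i$.

For $i<\omega$ we can therefore choose lifts such that $\tp(b_i\hat b_i)$ is constant and $b_i\hat b_i\equiv c_i\hat c_i$ over $\acl(C_{i-1})$. This set contains all the earlier lifts. Extracting a sequence indiscernible over $a\hat a$ gives a forbidden sequence of basic tuples. By Lemma~\ref{lem:types}(ii), one of its components is forbidden, a contradiction.

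(iii) If $T^\sharp$ is $\kappa$-stable, then so is $T$. Suppose that $T$ is $\kappa$-stable. After taking lifts, it is enough to consider types over a set $A\subseteq I\cup K$ of size $\kappa$. The vectors $\sum_{k<n}\lambda_k\iota(i_k)+h$, with $\lambda_k$ rational and $h\in K$, are dense in $H$. By Lemma~\ref{lem:types}(i), the type of such a vector over $A$ is determined by the coefficients, the type of $\bar\imath$ over $A\cap I$, the projection of $h$ to the closed span of $A\cap K$, and the distance from $h$ to that span. There are at most $\kappa$ choices for the first two, and the last two range over a space of density at most $\kappa$. So the space of types has metric density at most $\kappa$.

In a separable model of $T^\sharp$, the model $M$ is countable and each fiber of $\pi$ is countably infinite. So the model is determined by $M$ and $\dim K$, and these can be chosen freely. Forgetting $e$ does not change the classification, because $-\id$ exchanges $e$ and $-e$.
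\end{proof}

For example, the random graph gives a renorming of $\ell_2$ whose theory is simple and unstable. There are likewise renormings whose theories are stable but not superstable, superstable but not $\omega$-stable, or NSOP$_1$ but not simple.

\subsection{The Limits of First-Order Bi-interpretation}

The direct limit in Theorem~\ref{thm:main} and the additional Hilbert space in Theorem~\ref{thm:mekler} both reflect the following obstruction.

\begin{prop}\label{prop:nogo}
Every Banach space interpretable with parameters in an infinite pure set is finite-dimensional. Hence an infinite pure set is not bi-interpretable with a Banach space, even with parameters.
\end{prop}

\begin{proof}
Pass to an uncountable, and hence saturated, pure set $\Omega$. Let $C$ be the countable set of parameters used, and let $\Gamma$ be the group of permutations that fix $C$ pointwise. It acts on the space by isometries. Each vector in the unit ball is represented by a tuple in $\Omega^\omega$. By uniform continuity there is an $n\geq1$ with the following property: for each unit vector $x$ there is a set $A_x$ of at most $n$ points such that $\|gx-x\|\le\frac12$ whenever $g\in\Gamma$ fixes $A_x$ pointwise.

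Suppose that the space is infinite-dimensional. Its unit ball is not compact, so by saturation some vector $v$ is moved by $\Gamma$. Represent $v$ by a tuple from $S\cup C$, where $S$ is countable and disjoint from $C$. Choose pairwise disjoint copies $S_i,S_i'$ of $S$ outside $C$, for $i<2n$, and let $v_i,v_i'$ be the corresponding conjugates of $v$. The vectors $u_i=v_i-v_i'$ are nonzero. Otherwise any two conjugates of $v$ based on disjoint copies of $S$ would be equal, and then all conjugates would be equal.

Permuting the copies shows that $\|\sum_{i\in J}\pm u_i\|$ is a number $c_{|J|}$ that depends only on $|J|$. The triangle inequality gives $0<c_1\le c_{2n}\le2c_n$. Let $x=\sum_{i<2n}u_i/c_{2n}$. There are $n$ indices $i$ for which $A_x$ misses $S_i\cup S_i'$. Exchanging $S_i$ and $S_i'$ for these indices fixes $A_x$ and moves $x$ by $2c_n/c_{2n}\ge1$, a contradiction.

Finally, all imaginary sorts of a finite-dimensional space are compact, so such a space does not interpret an infinite discrete set.
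\end{proof}

This leaves open an exact description of the structures that are bi-interpretable with a Banach space. In particular, we do not know whether Theorem~\ref{thm:biint} remains true without the bound on arities, or for non-convex predicates on an arbitrary Banach space.

\end{document}
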